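\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\te}{\theta}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\gap}{\mathsf m_\theta}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfN}{\mathsf N}
\newcommand{\sfM}{\mathsf M}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}

\begin{document}

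\title[A short proof of the local limit theorems]{A short proof of the local limit theorems for transverse subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edwards, Lee and Oh showed that, for a Zariski dense $\theta$-transverse subgroup of a semisimple real algebraic group, local mixing of a Bowen-Margulis-Sullivan measure implies two local limit theorems for partial Cartan projections and Cartan flags.
We give a short proof, which also yields the polynomial error terms and the counting asymptotics in Euclidean balls and tubes.
For suitable test functions, a correlation is exactly the mean, over a random pair of flags, of a sum over the group.
Approximation by matrices of rank one compares this sum term by term with the sum to be estimated.
Both limit theorems follow without integrating in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

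Discrete subgroups of rank-one Lie groups, Anosov subgroups and relatively Anosov subgroups are all instances of transverse subgroups.
For Zariski dense groups in this class, Edwards, Lee and Oh \cite{ELO} recently showed that local mixing determines the asymptotic joint distribution of the partial Cartan projection and the two Cartan flags of a group element.
We give a shorter proof of their two local limit theorems, error terms included, and we recover their counting theorem.
The theorems are theirs; our contribution is the argument.

\medskip
Throughout, $G=K\exp(\fa^+)K$ is a connected semisimple real algebraic group, $\te$ is a nonempty subset of the set $\Pi$ of simple roots, and $\Ga<G$ is Zariski dense and $\te$-transverse.
Definitions are collected in Section \ref{sec.pre}.
We write $\mu_\te:G\to\fa_\te^+$ for the partial Cartan projection, $\ii$ for the opposition involution, and $x_\ga\in\F_\te$, $y_\ga\in\F_{\ii\te}$ for the Cartan flags of $\ga$.

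\subsection*{Local mixing}
Fix a vector $u\in\fa_\te^+$ and a linear form $\psi$ on $\fa_\te$ such that
\begin{equation}\label{eq.proper}
 \delta:=\psi(u)>0\qquad\text{and}\qquad \psi(\mu_\te(\ga))\to+\infty\ \text{ as }\ga\to\infty\text{ in }\Ga .
\end{equation}
Put $W=\ker\psi$. Let $\nu$ and $\nu_\ii$ be Patterson-Sullivan measures for $\psi$ and $\psi\circ\ii$, and let $m$ be the resulting Bowen-Margulis-Sullivan (BMS) measure on the flow space $\Omega$. Its correlations are
$$
 \sfC_v(f_1,f_2):=\int_\Omega f_1(\xi)f_2(\xi\exp v)\,dm(\xi),\qquad v\in\fa_\te,\quad f_1,f_2\in C_c(\Omega).
$$
Our standing assumption is the local mixing hypothesis of \cite{ELO}. It asks for a function $\Psi:(0,\infty)\to(0,\infty)$ and a bounded Borel function $J_u:W\to(0,\infty)$ such that, for all $f_1,f_2\in C_c(\Omega)$,
\begin{gather}
 \lim_{t\to\infty}\Psi(t)\,\sfC_{tu+\sqrt t\,w}(f_1,f_2)=J_u(w)\,m(f_1)m(f_2)\quad\text{for each }w\in W,\label{eq.lm1}\\
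 \sup\bigl\{\Psi(t)\,|\sfC_{tu+\sqrt t\,w}(f_1,f_2)|:\ t\ge1,\ w\in W,\ tu+\sqrt t\,w\in\fa_\te^+\bigr\}<\infty.\label{eq.lm2}
\end{gather}
In the main example, $u$ is the unit vector of maximal growth, $\delta$ is the growth rate in that direction, and $\psi=\delta\langle u,\cdot\rangle$.

\subsection*{Local limit theorems}
Decompose $\mu_\te(\ga)=t_\ga u+z_\ga$ with $t_\ga\in\R$ and $z_\ga\in W$. Let $q=\dim\fa_\te$ and $r=(q-1)/2$. In the coordinates $v=tu+z$, Euclidean measure on $\fa_\te$ is $\mathfrak j_u\,dt\,dz$, where $\mathfrak j_u=\dist(u,W)$. In the main example $\mathfrak j_u=1$. When $W=\{0\}$, the measure $dz$ is a unit mass.

\begin{theorem}[{\cite[Theorems 1.1 and 4.4]{ELO}}]\label{thm.llt}
Let $\kappa_1\in C(\F_\te)$, $\kappa_2\in C(\F_{\ii\te})$ and $F\in C_c(\R\times W)$. As $T\to\infty$,
\begin{multline}\label{eq.llt1}
 \frac{\Psi(T)e^{-\delta T}}{T^r}\sum_{\ga\in\Ga}\kappa_1(x_\ga)\kappa_2(y_\ga)F\Bigl(t_\ga-T,\frac{z_\ga}{\sqrt T}\Bigr)\\
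 \longrightarrow\ \mathfrak j_u\,\nu(\kappa_1)\nu_\ii(\kappa_2)\int_{\R\times W}e^{\delta s}F(s,w)J_u(w)\,ds\,dw,
\end{multline}
and
\begin{multline}\label{eq.llt2}
 \Psi(T)e^{-\delta T}\sum_{\ga\in\Ga}\kappa_1(x_\ga)\kappa_2(y_\ga)F(t_\ga-T,z_\ga)\\
 \longrightarrow\ \mathfrak j_uJ_u(0)\,\nu(\kappa_1)\nu_\ii(\kappa_2)\int_{\R\times W}e^{\delta s}F(s,w)\,ds\,dw.
\end{multline}
\end{theorem}

\subsection*{Counting in balls and tubes}
Summing the local limits over slabs gives the following.

\begin{theorem}[{cf.\ \cite[Theorems 1.4 and 5.6]{ELO}}]\label{thm.cnt}
Suppose that $\|u\|=1$ and $\psi=\delta\langle u,\cdot\rangle$. Let $\kappa_1,\kappa_2$ be continuous and $\rho>0$. As $T\to\infty$,
\begin{gather*}
 \frac{\Psi(T)}{T^re^{\delta T}}\sum_{\|\mu_\te(\ga)\|<T}\kappa_1(x_\ga)\kappa_2(y_\ga)
 \longrightarrow\frac{\nu(\kappa_1)\nu_\ii(\kappa_2)}{\delta}\int_WJ_u(w)e^{-\delta\|w\|^2/2}\,dw,\\
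 \frac{\Psi(T)}{e^{\delta T}}\sum_{\substack{\|\mu_\te(\ga)\|<T\\ \|z_\ga\|<\rho}}\kappa_1(x_\ga)\kappa_2(y_\ga)
 \longrightarrow\frac{\nu(\kappa_1)\nu_\ii(\kappa_2)}{\delta}\,J_u(0)\vol\{w\in W:\|w\|<\rho\}.
\end{gather*}
\end{theorem}

\subsection*{Polynomial error estimates}
The two extra hypotheses below are those of \cite{ELO}; they are stated in Definition \ref{def.quant}.

\begin{theorem}[{cf.\ \cite[Theorems 1.5 and 4.4]{ELO}}]\label{thm.err}
Assume that local mixing has a polynomial error of order $d>0$ and that $\Ga$ is linearly $\te$-regular near $u$. Then there is an integer $k\ge1$ for which the following hold with $\eta=d/(q+2k)$.
\begin{enumerate}
\item For smooth $\kappa_1,\kappa_2$ and $C^1$ functions $F$ supported in a compact set $D$, the errors in \eqref{eq.llt1} and \eqref{eq.llt2} are
$$O_D\bigl(T^{-\eta}\|\kappa_1\|_{C^k}\|\kappa_2\|_{C^k}\|F\|_{C^1}\bigr).$$
\item For fixed smooth $\kappa_1,\kappa_2$ and fixed $\rho$, the errors in Theorem \ref{thm.cnt} are $O(T^{-\eta/2})$.
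\end{enumerate}
\end{theorem}

Since $\eta>d/(2(q+k)+1)$, part (1) contains the bound stated in \cite[Theorem 4.4]{ELO}.
We do not treat the more general tubes or the sup norm that also appear in \cite{ELO}.

\subsection*{Related work}
Counting by unfolding a correlation goes back to Margulis \cite{Ma}. Roblin \cite{Ro} developed the method for BMS measures, and Thirion \cite{Th} and Sambarino \cite{Sa} carried it to higher rank.
For Borel Anosov groups, balls were also treated in \cite{ELO1} and tubes in \cite{CO}.
Canary, Zhang, Zhu and Zimmer \cite{CZZZ} count elements of relatively Anosov groups with respect to a linear form.
The hypothesis \eqref{eq.lm1}--\eqref{eq.lm2} is known for Anosov groups (see \cite{Sa,CS} and \cite[Appendix A]{ELO2}), and with a polynomial error for several classes of cusped surface groups \cite{KOP}.

Our proof belongs to the same tradition, and its closest source is \cite{ELO}.
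The vector \eqref{eq.muxy} comes from the unfolding formula there.
Lemma \ref{lem.comp} is a version of \cite[Lemmas 3.4 and 3.5]{ELO} with a different proof, and Lemma \ref{lem.shift} uses a device from the proof of \cite[Theorem 4.4]{ELO}.
The use of antipodality in Lemma \ref{lem.comp} is modeled on convergence group arguments, as in \cite[Section 9]{KOW} and \cite[Proposition 3.2]{BCZZ}.
Tits representations are a standard tool in this subject \cite{Qu,BQ,Sa}, and recovering a nearly rank-one matrix from one column and one row is the cross approximation of numerical linear algebra \cite{GTZ}.

\subsection*{Proof strategy and organization}
To a pair of flags $(x,y)$ and an element $\ga$ we attach a triple $\sfb_\ga(x,y)$, a substitute for $\sfc_\ga=(x_\ga,y_\ga,\mu_\te(\ga))$. The proof of Theorem \ref{thm.llt} has three steps.
\begin{enumerate}
\item The triple $\sfb_\ga(x,y)$ is an explicit function of the matrices of $\ga$, and this function returns the Cartan data on matrices of rank one. Hence $\sfb_\ga(x,y)$ is close to $\sfc_\ga$ (Lemma \ref{lem.comp}).
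\item For well-chosen test functions, $\sfC_v$ is \emph{equal} to the mean over $(x,y)$ of a sum $e^{-\psi(v)}\sum_\ga\Phi(\sfb_\ga(x,y)-v)$ (Lemma \ref{lem.unfold}).
\item The error made in replacing $\sfb_\ga$ by $\sfc_\ga$ is at most a small multiple of a second sum of this kind, so it too is controlled by a correlation. This counts Cartan projections in a bounded window around $Tu+\sqrt T\,w$ (Proposition \ref{prop.win}). Taking $w=0$ gives \eqref{eq.llt2}, and integrating in $w$ gives \eqref{eq.llt1}.
\end{enumerate}

Several parts of the proof in \cite{ELO} are thereby avoided.
The upper bound for windows \cite[Lemma 4.6]{ELO} is a by-product rather than a prerequisite.
No smoothed counting function has to be integrated over $\fa_\te$ and then unsmoothed.
Only the time $T$ occurs, so Theorem \ref{thm.llt} needs no regularity of $\Psi$ \cite[Lemma 4.2]{ELO}.
The limit cone \cite[Lemmas 3.1 and 3.2]{ELO} and the growth indicator \cite[Lemma 5.2]{ELO} play no role, even in the counting theorem.
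Apart from the facts needed to define $m$, the only results we quote about $G$ and $\Ga$ are the basic properties of Tits representations.

The three steps occupy Sections \ref{sec.comp} and \ref{sec.llt}, and the latter ends with Theorem \ref{thm.err}(1). Section \ref{sec.cnt} contains the proofs of Theorems \ref{thm.cnt} and \ref{thm.err}(2).

\subsection*{AI statement}
This paper, including its proofs, was written by an AI system.

\section{Transverse subgroups and Tits representations}\label{sec.pre}

We equip $\fa$ with an inner product invariant under the Weyl group.
Let $\fa_\te$ be the common kernel of the roots in $\Pi\smallsetminus\te$, let $p_\te$ be the orthogonal projection onto it, and put $\fa_\te^+=\fa_\te\cap\fa^+=p_\te(\fa^+)$.
The standard parabolic subgroup $P_\te$ is taken to contain the positive root groups, and $\F_\te=G/P_\te$.
If $w_0\in K$ represents the longest Weyl element, then $\ii=-\operatorname{Ad}(w_0)$.
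The $G$-orbit $\F_\te^{(2)}$ of $(e^+,e^-):=(P_\te,w_0P_{\ii\te})$ is open in $\F_\te\times\F_{\ii\te}$, and its elements are said to be \emph{in general position}.

For each $g\in G$ fix a decomposition $g=k_g\exp(\mu(g))\ell_g$ with $k_g,\ell_g\in K$ and $\mu(g)\in\fa^+$, and put
$$
 \mu_\te(g)=p_\te\mu(g),\qquad x_g=k_ge^+,\qquad y_g=\ell_g^{-1}e^-,\qquad \gap(g)=\min_{\alpha\in\te}\alpha(\mu(g)).
$$
When $\gap(g)>0$, the two flags do not depend on the decomposition. When $\gap(g^{-1})>0$, we have $y_{g^{-1}}=k_gP_{\ii\te}$.

\subsection*{Cocycles and the Gromov product}
Let $\sigma_\te:G\times\F_\te\to\fa_\te$ be the Iwasawa cocycle. Thus $\sigma_\te(g,kP_\te)=p_\te(H)$ if $k\in K$ and $gk\in K\exp(H)N$, where $H\in\fa$ and $N$ is the unipotent radical of $P_\Pi$ \cite[Section 6]{Qu}.
We abbreviate $\sigma=\sigma_\te$ and $\bar\sigma=\ii\circ\sigma_{\ii\te}$; both take values in $\fa_\te$.
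The formula
$$[ge^+,ge^-]:=\sigma(g,e^+)+\bar\sigma(g,e^-)$$
defines a smooth map $\F_\te^{(2)}\to\fa_\te$, denoted $2\mathcal G$ in \cite{ELO}. By the cocycle identity,
\begin{equation}\label{eq.gp}
 [gx,gy]=[x,y]+\sigma(g,x)+\bar\sigma(g,y).
\end{equation}

\subsection*{Transverse subgroups}
A discrete subgroup $\Ga<G$ is \emph{$\te$-regular} if $\gap(\ga)\to\infty$ as $\ga\to\infty$ in $\Ga$.
It is then also $\ii\te$-regular, because $\mu(\ga^{-1})=\ii\mu(\ga)$.
For $\Theta\subset\te\cup\ii\te$, its limit set $\La_\Theta\subset\F_\Theta$ is the compact set of accumulation points of $k_\ga P_\Theta$ as $\ga\to\infty$.
In particular, $\La_{\te\cup\ii\te}$ projects onto $\La_{\ii\te}$.
The group is \emph{$\te$-transverse} if it is $\te$-regular and \emph{antipodal}, meaning that distinct points of $\La_{\te\cup\ii\te}$ are always in general position.

Condition \eqref{eq.proper} holds whenever $\|u\|=1$ and $\psi=\delta\langle u,\cdot\rangle$ with $\delta>0$; we recall the argument from \cite[Lemma 5.1]{ELO}.
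The basis $(\varpi_\alpha)$ of $\fa$ dual to $\Pi$ has nonnegative inner products. Choosing $\alpha\in\te$ with $\alpha(u)>0$, we get
$\langle u,\mu_\te(\ga)\rangle=\langle u,\mu(\ga)\rangle\ge\alpha(u)\alpha(\mu(\ga))\|\varpi_\alpha\|^2\to\infty$.

\subsection*{Patterson-Sullivan and BMS measures}
The measures $\nu$ and $\nu_\ii$ are probability measures on $\La_\te$ and $\La_{\ii\te}$ satisfying, for $\ga\in\Ga$,
\begin{equation}\label{eq.ps}
 \frac{d\ga_*\nu}{d\nu}(x)=e^{-\psi(\sigma(\ga^{-1},x))},\qquad
 \frac{d\ga_*\nu_\ii}{d\nu_\ii}(y)=e^{-\psi(\bar\sigma(\ga^{-1},y))}.
\end{equation}
On $\F_\te^{(2)}\times\fa_\te$ there are commuting actions of $G$ and $\exp\fa_\te$, given by
$$
 g(x,y,b)\exp v=(gx,gy,b+\sigma(g,x)+v).
$$
Let $\widetilde\Omega$ be the closed subset where $x\in\La_\te$ and $y\in\La_{\ii\te}$. The group $\Ga$ acts properly discontinuously on it \cite[Theorem 9.1]{KOW}, and $\Omega:=\Ga\backslash\widetilde\Omega$.
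The measure
$$d\widetilde m=e^{\psi([x,y])}\,d\nu(x)\,d\nu_\ii(y)\,db$$
is invariant under $\Ga$ and $\exp\fa_\te$.
For $\widetilde f\in C_c(\F_\te^{(2)}\times\fa_\te)$, we write $f\in C_c(\Omega)$ for the function $f(\Ga\xi)=\sum_\ga\widetilde f(\ga\xi)$. The BMS measure is determined by $m(f)=\widetilde m(\widetilde f)$.

\subsection*{Tits representations}
We use the following classical facts; see \cite{Ti}, \cite[Lemmas 6.32 and 6.33]{BQ} and \cite[Section 6]{Qu}.
For each $\alpha\in\te$ there is an irreducible algebraic representation $\tau_\alpha$ of $G$ on a Euclidean space, with $K$ acting by orthogonal and $\exp\fa$ by symmetric matrices, whose highest restricted weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$.
The highest weight space is spanned by one unit vector $e_\alpha$, and all other weights are at most $\chi_\alpha-\alpha$ on $\fa^+$.
The forms $\chi_\alpha$, $\alpha\in\te$, vanish on $\ker p_\te$ and give a basis of $\fa_\te^*$.

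For $k\in K$, represent the flag $x=ke^+$ by the unit column vectors $x^\alpha=\tau_\alpha(k)e_\alpha$, and the flag $y=ke^-$ by the unit row vectors $y^\alpha=(\tau_\alpha(k)e_\alpha)^{\mathsf T}$.
These vectors are well defined up to sign, and their lines give smooth embeddings of $\F_\te$ and $\F_{\ii\te}$ in products of projective spaces.
The flags $gx$ and $g^{-1}y$ correspond to the lines of $\tau_\alpha(g)x^\alpha$ and $y^\alpha\tau_\alpha(g)$.
The pair $(x,y)$ is in general position exactly when $y^\alpha x^\alpha\ne0$ for all $\alpha\in\te$.
Moreover,
\begin{equation}\label{eq.dict}
\begin{aligned}
 \chi_\alpha(\mu_\te(g))&=\log\|\tau_\alpha(g)\|,&\qquad \chi_\alpha(\sigma(g,x))&=\log|\tau_\alpha(g)x^\alpha|,\\
 \chi_\alpha([x,y])&=-\log|y^\alpha x^\alpha|,& \chi_\alpha(\bar\sigma(g^{-1},y))&=\log|y^\alpha\tau_\alpha(g)|.
\end{aligned}
\end{equation}
Finally, the symmetric matrix $e^{-\chi_\alpha(\mu(g))}\tau_\alpha(\exp\mu(g))$ fixes $e_\alpha$ and has norm at most $e^{-\alpha(\mu(g))}$ on $e_\alpha^\perp$. So, for a suitable choice of signs,
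\begin{equation}\label{eq.rank1}
 \Bigl\|\frac{\tau_\alpha(g)}{\|\tau_\alpha(g)\|}-x_g^\alpha\,y_g^\alpha\Bigr\|\le e^{-\gap(g)} .
\end{equation}
Here $x_g^\alpha y_g^\alpha$, a column times a row, is a matrix of rank one.

\section{Cartan comparison}\label{sec.comp}

Give $Z:=\F_\te\times\F_{\ii\te}\times\fa_\te$ the maximum of Riemannian distances on the flag varieties and the Euclidean distance on $\fa_\te$. Vectors of $\fa_\te$ act on $Z$ by translating the last coordinate.
When $(gx,y)\in\F_\te^{(2)}$, put
\begin{equation}\label{eq.muxy}
 \mu_\te(g;x,y):=\sigma(g,x)+[x,g^{-1}y]=\bar\sigma(g^{-1},y)+[gx,y];
\end{equation}
the two expressions agree by \eqref{eq.gp}. We compare the following points of $Z$:
$$
 \sfc_g:=(x_g,\,y_g,\,\mu_\te(g)),\qquad \sfb_g(x,y):=(gx,\,g^{-1}y,\,\mu_\te(g;x,y)).
$$

\begin{lemma}\label{lem.comp}
Let $Q\subset\F_\te^{(2)}$ be compact. There is $C>0$ such that the following holds for all but finitely many $\ga\in\Ga$. If $x\in\F_\te$ and $y\in\La_{\ii\te}$ satisfy either
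\begin{enumerate}
\item[(a)] $(x_\ga,y)\in Q$ and $(x,y_\ga)\in Q$, or
\item[(b)] $(\ga x,y)\in Q$, $(x,\ga^{-1}y)\in Q$ and $\psi(\mu_\te(\ga;x,y))\ge0$,
\end{enumerate}
then $\sfb_\ga(x,y)$ is defined and $\dist(\sfb_\ga(x,y),\sfc_\ga)\le Ce^{-\gap(\ga)}$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\te$, omit it from the notation for vectors, and let $A=\tau_\alpha(\ga)/\|\tau_\alpha(\ga)\|$.
By \eqref{eq.dict}, the $\alpha$-component of $\sfb_\ga(x,y)-\mu_\te(\ga)$ is
\begin{equation}\label{eq.cross}
 \Bigl(\R Ax,\ \R yA,\ \log\frac{|Ax|\,|yA|}{|yAx|}\Bigr).
\end{equation}
If $A$ is replaced by $A_0=x_\ga y_\ga$ and $yA_0x\ne0$, this becomes $(\R x_\ga,\R y_\ga,0)$, which is the $\alpha$-component of $\sfc_\ga-\mu_\te(\ga)$.

Suppose that $|yAx|\ge c>0$. By \eqref{eq.rank1}, $\|A-A_0\|\le e^{-\gap(\ga)}\le c/2$ outside a finite subset of $\Ga$.
For $A'$ on the segment from $A$ to $A_0$, the numbers $|yA'x|$, $|A'x|$ and $|yA'|$ are then at least $c/2$. Hence \eqref{eq.cross} is Lipschitz on this segment, with a constant depending only on $c$.
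So it is enough to bound $|yAx|$ from below, uniformly outside a finite subset of $\Ga$, for each $\alpha$.
In case (a) this follows from $yAx=(yx_\ga)(y_\ga x)+O(e^{-\gap(\ga)})$.

In case (b), suppose instead that $y_nA_nx_n\to0$ along triples $(\ga_n,x_n,y_n)$ with $\ga_n\to\infty$. We may assume that $k_{\ga_n}\to k_\infty$ and $y_n\to y\in\La_{\ii\te}$.
Since $(x_n,\ga_n^{-1}y_n)\in Q$,
$$|y_nA_nx_n|\gg|y_nA_n|=|y_nx_{\ga_n}|+o(1).$$
Thus $(k_\infty P_\te,y)$ is not in general position.
By antipodality, a lift of $y$ to $\La_{\te\cup\ii\te}$ must equal $k_\infty P_{\te\cup\ii\te}$. Therefore $y=k_\infty P_{\ii\te}=\lim y_{\ga_n^{-1}}$.
As $(\ga_nx_n,y_n)\in Q$, the pairs $(\ga_nx_n,y_{\ga_n^{-1}})$ eventually lie in a compact subset of $\F_\te^{(2)}$.
Applying \eqref{eq.rank1} and \eqref{eq.dict} to $\ga_n^{-1}$, for every root in $\te$, we obtain
$$
 \mu_\te(\ga_n^{-1})=\sigma(\ga_n^{-1},\ga_nx_n)+O(1)=-\sigma(\ga_n,x_n)+O(1)=-\mu_\te(\ga_n;x_n,y_n)+O(1).
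$$
By (b), $\psi(\mu_\te(\ga_n^{-1}))$ is then bounded above, contrary to \eqref{eq.proper}.
\end{proof}

\section{Local limit theorems}\label{sec.llt}

We use product functions $\Phi=\kappa_1\otimes\kappa_2\otimes F\in C_c(Z)$, where now $F\in C_c(\fa_\te)$. For $v\in\fa_\te$, put
$$
 \sfN_v(\Phi):=e^{-\psi(v)}\sum_{\ga\in\Ga}\Phi(\sfc_\ga-v),\qquad
 \lambda(\Phi):=\nu(\kappa_1)\nu_\ii(\kappa_2)\int_{\fa_\te}F(b)e^{\psi(b)}\,db .
$$
The sum is finite by \eqref{eq.proper}.

\subsection*{BMS correlations as averaged sums}
Let $\pi_1\in C^\infty(\F_\te)$ and $\pi_2\in C^\infty(\F_{\ii\te})$ be nonnegative, with $\nu(\pi_1)=\nu_\ii(\pi_2)=1$. Let $X_1\subset\F_\te$ and $X_2\subset\F_{\ii\te}$ be compact sets such that
\begin{equation}\label{eq.Q}
 Q:=(X_1\times\supp\pi_2)\cup(\supp\pi_1\times X_2)\subset\F_\te^{(2)} .
\end{equation}
When $\supp\kappa_i\subset X_i$, define
$$
 \sfB_v(\Phi):=e^{-\psi(v)}\int\sum_{\ga\in\Ga}\Phi(\sfb_\ga(x,y)-v)\,\pi_1(x)\pi_2(y)\,d\nu(x)\,d\nu_\ii(y),
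$$
where a term is read as zero if $\sfb_\ga(x,y)$ is undefined.

\begin{lemma}\label{lem.unfold}
Let $\Phi=\kappa_1\otimes\kappa_2\otimes(F_1*F_2)$, with $\supp\kappa_i\subset X_i$ and $F_i\in C_c(\fa_\te)$. Put
\begin{align*}
 \widetilde f_1(x,y,b)&=e^{\psi(b-[x,y])}\,\kappa_1(x)\,\pi_2(y)\,F_1(b),\\
 \widetilde f_2(x,y,b)&=e^{-\psi(b)}\,\pi_1(x)\,\kappa_2(y)\,F_2([x,y]-b).
\end{align*}
Then $m(f_1)m(f_2)=\lambda(\Phi)$, and $\sfC_v(f_1,f_2)=\sfB_v(\Phi)$ for every $v\in\fa_\te$.
\end{lemma}

\begin{proof}
By \eqref{eq.Q}, both functions have compact support in $\F_\te^{(2)}\times\fa_\te$. Direct integration gives $m(f_1)=\nu(\kappa_1)\int F_1e^\psi$ and $m(f_2)=\nu_\ii(\kappa_2)\int F_2e^\psi$, whose product is $\lambda(\Phi)$. Next,
$$
 \sfC_v(f_1,f_2)=\sum_{\ga\in\Ga}\int\widetilde f_1(\ga\xi\exp(-v))\,\widetilde f_2(\xi)\,d\widetilde m(\xi).
$$
In the term of $\ga$, substitute $\xi=(x,\ga^{-1}y,[x,\ga^{-1}y]-h)$, and write $v'=\mu_\te(\ga;x,y)-v$. Then $\ga\xi\exp(-v)=(\ga x,y,v'-h)$. By \eqref{eq.muxy} and \eqref{eq.ps},
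\begin{align*}
 \widetilde f_1(\ga\xi\exp(-v))&=e^{\psi(\bar\sigma(\ga^{-1},y)-v-h)}\kappa_1(\ga x)\pi_2(y)F_1(v'-h),\\
 \widetilde f_2(\xi)\,d\widetilde m(\xi)&=e^{\psi(h-\bar\sigma(\ga^{-1},y))}\pi_1(x)\kappa_2(\ga^{-1}y)F_2(h)\,d\nu(x)\,d\nu_\ii(y)\,dh .
\end{align*}
The exponentials multiply to $e^{-\psi(v)}$, and integration in $h$ produces $(F_1*F_2)(v')$. The same computation with $|\kappa_i|$ and $|F_i|$ shows that everything converges absolutely.
\end{proof}

\subsection*{Cartan projections in a bounded window}

\begin{proposition}\label{prop.win}
\leavevmode
\begin{enumerate}
\item For every product function $\Phi\in C_c(Z)$ and every $w\in W$,
$$\lim_{t\to\infty}\Psi(t)\,\sfN_{tu+\sqrt t\,w}(\Phi)=J_u(w)\lambda(\Phi).$$
\item Let $R>0$. For $t$ large in terms of $R$, and all $v\in(tu+W)\cap\fa_\te^+$,
$$\#\{\ga\in\Ga:\|\mu_\te(\ga)-v\|\le R\}\ll_R e^{\delta t}/\Psi(t).$$
\item The vector $u$ is interior to $\fa_\te^+$.
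\end{enumerate}
\end{proposition}

\begin{proof}
Let $x\in\F_\te$ and $y\in\supp\nu_\ii$. The polynomial $g\mapsto\prod_{\alpha}y^\alpha\tau_\alpha(g)x^\alpha$ is nonzero on $G$, hence on $\Ga$. Since $\supp\nu_\ii$ is $\Ga$-invariant, $x$ is in general position with one of its points.
So $x$ has a compact neighborhood $X_1$ with $X_1\times\supp\pi_2\subset\F_\te^{(2)}$ for some $\pi_2$ as above. The same holds with the two flag varieties exchanged.
Using fixed finite smooth partitions of unity, we may therefore assume that \eqref{eq.Q} holds and that $\kappa_i$ is supported in a fixed compact subset of the interior of $X_i$.

Suppose that $F$ is supported in the ball of radius $R$ about $0$.
Fix a smooth probability density $\varphi$ on $\fa_\te$ supported in the ball of radius $1/2$, and put $\varphi_\e=\e^{-q}\varphi(\cdot/\e)$. Define
$$
 \Phi_\e=\kappa_1\otimes\kappa_2\otimes\bigl((F*\varphi_\e)*\varphi_\e\bigr),\qquad
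 \Phi^0=\kappa_1^0\otimes\kappa_2^0\otimes(F^0*\varphi).
$$
Here $\kappa^0_1,\kappa^0_2,F^0$ are nonnegative bump functions with $\supp\kappa_i^0\subset X_i$, chosen so that $\Phi^0=1$ on the closed $\e_0$-neighborhood of $\supp\Phi$ for some $\e_0\in(0,1]$. They and $\e_0$ depend only on $R$ and the partitions of unity.
Lemma \ref{lem.unfold} applies to both $\Phi_\e$ and $\Phi^0$.
Let $\osc_\Phi$ be the modulus of continuity of $\Phi$. For $\e\le\e_0$ we have $|\Phi_\e-\Phi|\le\osc_\Phi(\e)\,\Phi^0$, and hence
\begin{equation}\label{eq.lam}
 |\lambda(\Phi_\e)-\lambda(\Phi)|\le\osc_\Phi(\e)\,\lambda(\Phi^0).
\end{equation}

We claim that, once $\psi(v)$ is large in terms of $\e$ and $R$,
\begin{equation}\label{eq.key}
 |\sfN_v(\Phi)-\sfB_v(\Phi_\e)|\le2\osc_\Phi(\e)\,\sfB_v(\Phi^0).
\end{equation}
Let $x\in\supp\pi_1$ and $y\in\La_{\ii\te}\cap\supp\pi_2$, and write $\sfb_\ga=\sfb_\ga(x,y)$. Call $\ga$ \emph{active} if $\Phi(\sfc_\ga-v)\ne0$ or $\Phi_\e(\sfb_\ga-v)\ne0$.
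In the first case, condition (a) of Lemma \ref{lem.comp} holds and $\mu_\te(\ga)=v+O_R(1)$.
In the second, condition (b) holds for large $\psi(v)$, and $\sigma(\ga,x)=v+O_R(1)$.
Each function $\sigma(\ga,\cdot)$ is bounded, so a given finite subset of $\Ga$ contains no active element once $\psi(v)$ is large, whatever $x$ and $y$ are.
By Lemma \ref{lem.comp}, all active $\ga$ then satisfy
\begin{equation}\label{eq.close}
 \dist(\sfb_\ga,\sfc_\ga)\le Ce^{-\gap(\ga)}\le\e .
\end{equation}
In both cases $\sfb_\ga-v$ lies within $\e$ of $\supp\Phi$, so
$$
 |\Phi(\sfc_\ga-v)-\Phi_\e(\sfb_\ga-v)|\le2\osc_\Phi(\e)\,\Phi^0(\sfb_\ga-v).
$$
This inequality is trivial for inactive $\ga$. Summing over $\ga$ and integrating against the probability measure $\pi_1\nu\otimes\pi_2\nu_\ii$ proves \eqref{eq.key}.

Both terms $\sfB_v$ in \eqref{eq.key} are correlations of functions that do not depend on $v$. So \eqref{eq.lm1} and \eqref{eq.lam} give
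$$
 \limsup_{t\to\infty}\bigl|\Psi(t)\sfN_{tu+\sqrt t\,w}(\Phi)-J_u(w)\lambda(\Phi)\bigr|\le3\osc_\Phi(\e)\,J_u(w)\lambda(\Phi^0),
$$
and (1) follows on letting $\e\to0$.
Likewise, \eqref{eq.lm2} and \eqref{eq.key} with $\e=\e_0$ bound $\Psi(t)\sfN_v(\Phi)$ for large $t$ and $v\in(tu+W)\cap\fa_\te^+$. Taking $\Phi=1\otimes1\otimes F$, with $F\ge0$ equal to $1$ on the ball of radius $R$, gives (2).

If (3) fails, then $\alpha(u)=0$ for some $\alpha\in\te$. Choose a nonzero $F\ge0$ supported in $\{\alpha<0\}$. Since $\mu_\te(\Ga)\subset\fa_\te^+$, we have $\sfN_{tu}(1\otimes1\otimes F)=0$ for all $t$, contrary to (1).
\end{proof}

\subsection*{Proof of Theorem \ref{thm.llt}}
Identify $(s,z)\in\R\times W$ with $su+z\in\fa_\te$. Then \eqref{eq.llt2} is Proposition \ref{prop.win}(1) with $w=0$.

For \eqref{eq.llt1}, let $F$ be supported in $[-R,R]\times\{\|w\|\le L\}$ with $L\ge1$. Fix a smooth probability density $\zeta$ on $W$ supported in the unit ball. For $T\ge1$ and $w\in W$, define
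\begin{align*}
 \Phi_{T,w}(x,y,su+z)&=\kappa_1(x)\kappa_2(y)\,F(s,w+z/\sqrt T)\,\zeta(z),\\
 \Phi_{w}(x,y,su+z)&=\kappa_1(x)\kappa_2(y)\,F(s,w)\,\zeta(z).
\end{align*}
These functions vanish for $\|w\|>L+1$, and their supports lie in a compact set depending only on $R$. We have
$$
 \Phi_{T,w}(\sfc_\ga-Tu-\sqrt T\,w)=\kappa_1(x_\ga)\kappa_2(y_\ga)\,F(t_\ga-T,z_\ga/\sqrt T)\,\zeta(z_\ga-\sqrt T\,w),
$$
and the last factor has integral $T^{-r}$ in $w$. Hence the left side of \eqref{eq.llt1} is exactly
\begin{equation}\label{eq.int}
 \int_{\|w\|\le L+1}\Psi(T)\,\sfN_{Tu+\sqrt T\,w}(\Phi_{T,w})\,dw .
\end{equation}
By Proposition \ref{prop.win}(3), all the vectors $Tu+\sqrt T\,w$ here belong to $\fa_\te^+$ for large $T$.
By part (2), the integrand is then uniformly bounded, and replacing $\Phi_{T,w}$ by $\Phi_w$ changes it by
\begin{equation}\label{eq.repl}
 O_R\bigl(\|\kappa_1\|_\infty\|\kappa_2\|_\infty\osc_F(T^{-1/2})\bigr).
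\end{equation}
By part (1) and dominated convergence, \eqref{eq.int} tends to $\int_WJ_u(w)\lambda(\Phi_w)\,dw$, which is the right side of \eqref{eq.llt1}.
\qed

\subsection*{Polynomial errors}

\begin{Def}\label{def.quant}
Local mixing has a \emph{polynomial error of order $d>0$} if each compact subset of $\F_\te^{(2)}\times\fa_\te$ admits an integer $k\ge1$ such that
\begin{equation}\label{eq.poly}
 \Psi(t)\,\sfC_{tu+\sqrt t\,w}(f_1,f_2)=J_u(w)m(f_1)m(f_2)+O\bigl(t^{-d}\|\widetilde f_1\|_{C^k}\|\widetilde f_2\|_{C^k}\bigr),
\end{equation}
uniformly over smooth $\widetilde f_1,\widetilde f_2$ supported in that set, $t\ge1$, and $w\in W$ with $tu+\sqrt t\,w\in\fa_\te^+$.
The group $\Ga$ is \emph{linearly $\te$-regular near $u$} if there are $c,C>0$ and an open cone $\mathcal U\subset\fa_\te$ around $u$ such that $\gap(\ga)\ge c\|\mu_\te(\ga)\|-C$ whenever $\mu_\te(\ga)\in\mathcal U$.
\end{Def}

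The next lemma serves to make $k$ independent of the support of $F$. It is used again in Section \ref{sec.cnt}.

\begin{lemma}\label{lem.shift}
Fix $v_0=s_0u+z_0$ with $z_0\in W$. Then $\Psi(t)/\Psi(t+s_0)\to1$ as $t\to\infty$.
Suppose that \eqref{eq.poly} holds, and write $tu+\sqrt t\,w+v_0=t'u+\sqrt{t'}\,w'$ with $t'=t+s_0$. Then, for large $t$ and $\|w\|\le t^{1/4}$,
$$
 \frac{\Psi(t)}{\Psi(t')}\,J_u(w')=J_u(w)+O_{v_0}(t^{-d}).
$$
In particular, $\Psi(t)/\Psi(t+s_0)=1+O_{s_0}(t^{-d})$.
\end{lemma}

\begin{proof}
Fix a smooth $\widetilde f$ with $m(f)=1$, and let $f'(\xi)=f(\xi\exp v_0)$. Then $m(f')=1$ and $\sfC_v(f,f')=\sfC_{v+v_0}(f,f)$.
Apply \eqref{eq.lm1} to both sides, with $v=tu$ and $z_0=0$, to get the first assertion.
For the second, apply \eqref{eq.poly} to both sides with $v=tu+\sqrt t\,w$; this is allowed by Proposition \ref{prop.win}(3).
The last assertion is the case $w=z_0=0$.
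\end{proof}

\begin{proposition}\label{prop.err}
Under the hypotheses of Theorem \ref{thm.err}, there is an integer $k\ge d$ with the following property. Put $\eta=d/(q+2k)$ and $\|\Phi\|=\|\kappa_1\|_{C^k}\|\kappa_2\|_{C^k}\|F\|_{C^1}$. If the $\kappa_i$ are smooth and $F\in C^1(\fa_\te)$ is supported in the ball of radius $R$, then
$$
 \Psi(t)\,\sfN_{tu+\sqrt t\,w}(\Phi)=J_u(w)\lambda(\Phi)+O_R(t^{-\eta}\|\Phi\|)
$$
for $t$ large in terms of $R$ and all $\|w\|\le t^{1/4}$.
\end{proposition}

\begin{proof}
First take $R=1$, and allow $\|w\|\le2t^{1/4}$. We follow the proof of Proposition \ref{prop.win} with $v=tu+\sqrt t\,w$, which lies in $\fa_\te^+$ for large $t$.
The functions that Lemma \ref{lem.unfold} attaches to $\Phi_\e$, with $F_1=F*\varphi_\e$ and $F_2=\varphi_\e$, are supported in one fixed compact set.
Let $k$ be the integer in \eqref{eq.poly} for this set, increased if necessary so that $k\ge d$, and take $\e=t^{-\eta}$.

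For large $t$, Lemma \ref{lem.comp} shows that every active $\ga$ has $\mu_\te(\ga)=v+O(1)=tu+O(t^{3/4})$. Thus $\mu_\te(\ga)\in\mathcal U$ and $\gap(\ga)\gg t$. So \eqref{eq.close}, and with it \eqref{eq.key}, holds for our $\e$.
Now
$$
 \osc_\Phi(\e)\ll\e\|\Phi\|,\qquad \|F*\varphi_\e\|_{C^k}\ll\e^{1-k}\|F\|_{C^1},\qquad\|\varphi_\e\|_{C^k}\ll\e^{-q-k}.
$$
Apply \eqref{eq.poly} to $\sfB_v(\Phi_\e)$ and \eqref{eq.lm2} to $\sfB_v(\Phi^0)$. Together with \eqref{eq.lam}, this bounds the error by a constant times $(\e+\e^{1-q-2k}t^{-d})\|\Phi\|=2t^{-\eta}\|\Phi\|$.

For general $R$, a fixed partition of unity reduces us to $F$ supported in a unit ball, centered at $v_0$ say. Then $\Phi'=\Phi(\cdot+v_0)$ satisfies $\sfN_v(\Phi)=e^{\psi(v_0)}\sfN_{v+v_0}(\Phi')$ and $\lambda(\Phi)=e^{\psi(v_0)}\lambda(\Phi')$. The case $R=1$ at $v+v_0$ and Lemma \ref{lem.shift} finish the proof.
\end{proof}

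\begin{proof}[Proof of Theorem \ref{thm.err}(1)]
For \eqref{eq.llt2}, take $w=0$ in Proposition \ref{prop.err}.
For \eqref{eq.llt1}, use \eqref{eq.repl} and apply the proposition to $\Phi_w$ inside the integral \eqref{eq.int}. Since $\eta<1/2$, the error is
\begin{equation}\label{eq.errL}
 O_R\bigl(L^{q-1}T^{-\eta}\|\kappa_1\|_{C^k}\|\kappa_2\|_{C^k}\|F\|_{C^1}\bigr),
\end{equation}
uniformly for $F$ supported in $[-R,R]\times\{\|w\|\le L\}$ with $1\le L\le T^{1/4}-1$.
\end{proof}

\section{Counting in balls and tubes}\label{sec.cnt}

In this section $\|u\|=1$ and $\psi=\delta\langle u,\cdot\rangle$, so that $W=u^\perp$ and $\mathfrak j_u=1$.
By linearity we may assume that $\kappa_1,\kappa_2\ge0$. Implied constants may depend on these functions and on $\rho$.
We treat balls and tubes together, with the following notation:
$$
\begin{array}{llll}
 \text{ball:}& S_T=\sqrt T,& J(w)=J_u(w),& P=\{(s,w):s<-\|w\|^2/2\};\\[2pt]
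 \text{tube:}& S_T=1,& J(w)=J_u(0),& P=\{(s,w):s<0,\ \|w\|<\rho\}.
\end{array}
$$
Let $\mathcal D_T\subset\fa_\te$ be the convex set in which we count. Define measures on $\R\times W$ by
\begin{align*}
 \sfM_T(F)&=\Psi(T)e^{-\delta T}S_T^{1-q}\sum_{\ga\in\Ga}\kappa_1(x_\ga)\kappa_2(y_\ga)F(t_\ga-T,z_\ga/S_T),\\
 d\sfM&=\nu(\kappa_1)\nu_\ii(\kappa_2)\,e^{\delta s}J(w)\,ds\,dw .
\end{align*}
Theorem \ref{thm.llt} says that $\sfM_T\to\sfM$ vaguely, and the limit asserted in Theorem \ref{thm.cnt} is $\sfM(P)$. For $L\ge1$, let $I_L=(-1,0]\times\{w\in W:\|w\|\le L\}$.

\begin{lemma}\label{lem.slab}
There is $t_0\ge1$ such that the following hold for $T\ge t_0$.
\begin{enumerate}
\item $\sfM_T(I_L)\ll L^{q-1}$ for all $L\ge1$.
\item $\Psi(T+1)\le e^{\delta/2}\Psi(T)$ and $\Psi(T)\ll e^{\delta T/2}$.
\item For fixed $L$, the difference $\sfM_T(E)-\sfM(E)$ tends to $0$ uniformly over convex sets $E\subset I_L$. Under the hypotheses of Theorem \ref{thm.err}(2) it is $O_L(T^{-\eta/2})$. In the ball case it is then $O(L^{q-1}T^{-\eta/2})$, uniformly for $L\le T^{1/5}$.
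\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cover $\{z\in W:\|z\|\le LS_T\}$ by $O((LS_T)^{q-1})$ sets $U$ of diameter at most $1$. For each $U$, consider the elements $\ga$ with $T-1<t_\ga\le T$ and $z_\ga\in U$.
If $\ga_0$ is one of them, then all their projections $\mu_\te(\ga)$ are within distance $2$ of
$$Tu+z_{\ga_0}=\mu_\te(\ga_0)+(T-t_{\ga_0})u\in\fa_\te^+.$$
By Proposition \ref{prop.win}(2), there are $O(e^{\delta T}/\Psi(T))$ of them.

(2) The first bound follows from Lemma \ref{lem.shift}.
For large $t$, the unit ball around $tu$ meets $\mu_\te(\Ga)$ by Proposition \ref{prop.win}(1), so $\Psi(t)\ll e^{\delta t}$ by Proposition \ref{prop.win}(2).
Thus $\Psi$ is bounded on $[t_0,t_0+1]$, and the second bound follows by iterating the first.

(3) For $0<\e<1$, mollification gives functions $0\le F^-\le\mathbf 1_E\le F^+\le1$ with $\|F^\pm\|_{C^1}\ll\e^{-1}$ that agree outside the $\e$-neighborhood of $\partial E$. As $E$ is convex, this neighborhood has volume $O(\e L^{q-1})$. Hence
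$$
 |\sfM_T(E)-\sfM(E)|\le\max_\pm|\sfM_T(F^\pm)-\sfM(F^\pm)|+O(\e L^{q-1}).
$$
For fixed $\e$ and $L$, the functions $F^\pm$ are equicontinuous and supported in a common compact set, so the first term tends to $0$ uniformly in $E$. This proves the first assertion.
For the others, take $\e=T^{-\eta/2}$ and use Theorem \ref{thm.err}(1) and \eqref{eq.errL}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.cnt} and \ref{thm.err}(2)]
We cut $\mathcal D_T$ into slabs of thickness one. For integers $0\le n\le T-t_0$, put $T_n=T-n$ and
\begin{align*}
 E_{T,n}&=\{(s,w):-1<s\le0,\ (T_n+s)u+S_{T_n}w\in\mathcal D_T\},\\
 E_n&=\{(s,w):-1<s\le0,\ (s-n,w)\in P\}.
\end{align*}
The elements of $\Ga$ counted in $\mathcal D_T$ but missed by these slabs have $t_\ga<t_0$. By \eqref{eq.proper} they lie in a fixed finite set. So, by Lemma \ref{lem.slab}(2), the normalized sum in Theorem \ref{thm.cnt} equals
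\begin{equation}\label{eq.slabs}
 \sum_{n}a_{T,n}\,\sfM_{T_n}(E_{T,n})+O(e^{-\delta T/2}),
\end{equation}
where
$$
 a_{T,n}:=e^{-\delta n}\frac{\Psi(T)}{\Psi(T_n)}\Bigl(\frac{S_{T_n}}{S_T}\Bigr)^{q-1}\le e^{-\delta n/2}.
$$
Each $E_{T,n}$ is convex. Within $-1<s\le0$, and for $T>\rho$, it is given by
$$
\begin{array}{ll}
 \text{ball:}& s<n-\|w\|^2/2+(n^2-s^2)/(2T_n);\\[2pt]
 \text{tube:}& s<n-\bigl(T-\sqrt{T^2-\|w\|^2}\bigr)\ \text{ and }\ \|w\|<\rho .
\end{array}
$$
Therefore $E_{T,n}$ and $E_n$ lie in $I_L$, with $L=n+2$ for the ball and $L=\rho+1$ for the tube. On each line $w=\text{const}$ they differ by a set of length $O((n+1)^2/T_n)$, whence
\begin{equation}\label{eq.diff}
 \sfM(E_{T,n})=\sfM(E_n)+O\bigl((n+1)^{q+1}/T_n\bigr).
\end{equation}

By Lemma \ref{lem.slab}(1), the $n$th term of \eqref{eq.slabs} is $O(e^{-\delta n/2}(n+1)^{q-1})$. By Lemma \ref{lem.shift}, Lemma \ref{lem.slab}(3) and \eqref{eq.diff}, it converges as $T\to\infty$ to
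$$e^{-\delta n}\sfM(E_n)=\sfM(P\cap\{-n-1<s\le-n\}).$$
By dominated convergence, \eqref{eq.slabs} tends to $\sfM(P)$. This proves Theorem \ref{thm.cnt}.

Now assume the hypotheses of Theorem \ref{thm.err}(2). The terms with $n>(\log T)^2$ contribute $O(T^{-1})$ to \eqref{eq.slabs} and to its limit.
For $n\le(\log T)^2$, Lemma \ref{lem.shift} gives $a_{T,n}=e^{-\delta n}(1+O(nT^{-d}+nT^{-1}))$.
Together with Lemma \ref{lem.slab}(3) and \eqref{eq.diff}, this shows that the $n$th term differs from its limit by $O(e^{-\delta n}(n+1)^{q+1}T^{-\eta/2})$. Summing over $n$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Ergeb. Math. Grenzgeb. (3) 62, Springer, 2016.

\bibitem{BCZZ} P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, \emph{Patterson-Sullivan theory for coarse cocycles}, arXiv:2404.09713.

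\bibitem{CZZZ} R. Canary, T. Zhang, F. Zhu and A. Zimmer, \emph{Orbital counting for relatively Anosov groups}, arXiv:2607.25773.

\bibitem{CO} M. Chow and H. Oh, \emph{Jordan and Cartan spectra in higher rank with applications to correlations}, arXiv:2308.16329.

\bibitem{CS} M. Chow and P. Sarkar, \emph{Local mixing of one-parameter diagonal flows on Anosov homogeneous spaces}, Int. Math. Res. Not. IMRN (2023).

\bibitem{ELO1} S. Edwards, M. Lee and H. Oh, \emph{Anosov groups: local mixing, counting and equidistribution}, Geom. Topol. 27 (2023), 513--573.

\bibitem{ELO2} S. Edwards, M. Lee and H. Oh, \emph{Haar local mixing for transverse subgroups}, arXiv:2611.20681.

\bibitem{ELO} S. Edwards, M. Lee and H. Oh, \emph{Local limit theorems and counting for transverse subgroups}, arXiv:2611.20668.

\bibitem{GTZ} S. A. Goreinov, E. E. Tyrtyshnikov and N. L. Zamarashkin, \emph{A theory of pseudoskeleton approximations}, Linear Algebra Appl. 261 (1997), 1--21.

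\bibitem{KOP} D. M. Kim, H. Oh and W. Pan, \emph{Higher-rank local mixing for cusped positive representations}, arXiv:2610.12254.

\bibitem{KOW} D. M. Kim, H. Oh and Y. Wang, \emph{Properly discontinuous actions, growth indicators, and conformal measures for transverse subgroups}, Math. Ann. (2025).

\bibitem{Ma} G. A. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer Monogr. Math., Springer, 2004.

\bibitem{Qu} J.-F. Quint, \emph{Mesures de Patterson-Sullivan en rang sup\'erieur}, Geom. Funct. Anal. 12 (2002), 776--809.

\bibitem{Ro} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. (N.S.) 95 (2003).

\bibitem{Sa} A. Sambarino, \emph{The orbital counting problem for hyperconvex representations}, Ann. Inst. Fourier 65 (2015), 1755--1797.

\bibitem{Th} X. Thirion, \emph{Groupes de ping-pong et comptage}, Ann. Fac. Sci. Toulouse Math. (6) 19 (2010).

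\bibitem{Ti} J. Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971), 196--220.

\end{thebibliography}

\end{document}
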